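\documentclass[12pt,leqno]{article}
\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{rema}{Remark}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\Fin}{\mathcal F_{\mathrm{in}}}
\newcommand{\Fout}{\mathcal F_{\mathrm{out}}}

\begin{document}

\title{A short proof of the strengthened intersecting shadow theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a family $\cF$ of $k$-sets any two of which share at least $t$ elements, and let $1\le j<t<k$.
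Katona's theorem bounds the ratio $|\partial^j\cF|/|\cF|$ from below, where $\partial^j\cF$ is the $j$'th shadow.
According to a theorem of Frankl and Katona, $k$ may be replaced by $k-1$ in this bound once $|\cF|$ exceeds $\binom{2k-t}{k}$ by the factor $1+\frac{t-j}{k+t+1-j}$.

We give a short proof which uses only shifting and double counting.
It works already with the smaller factor $1+\frac{t-j}{2k}$ (Theorem~\ref{th:main}).
\end{abstract}

\section{Introduction}
\label{sec:1}

We write $[n]$ for $\{1,\dots,n\}$ and $\binom{[n]}{k}$ for the family of its $k$-element subsets.
The \emph{$j$'th shadow} $\partial^j\cF$ of $\cF\subset\binom{[n]}{k}$ consists of the sets that arise by deleting $j$ elements from a member of $\cF$.

The oldest lower bound on shadows comes from counting the pairs $G\subset F$ with $G\in\partial^j\cF$, $F\in\cF$.
Every $F$ is in exactly $\binom kj$ pairs and every $G$ is in at most $\binom{n-k+j}{j}$.

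\begin{proposition}[Sperner \cite{S}]
\label{prop:sperner}
If $\cF\subset\binom{[n]}{k}$ and $1\le j\le k\le n$, then
\begin{equation}
\label{eq:sperner}
|\partial^j\cF|\ \ge\ |\cF|\,\binom kj\biggm/\binom{n-k+j}{j}.
\end{equation}
\end{proposition}

Call $\cF$ \emph{$t$-intersecting} if any two of its members have at least $t$ common elements.
Katona discovered that such a family obeys \eqref{eq:sperner} with $2k-t$ in place of $n$, however large $n$ is.

\begin{theorem}[Katona \cite{Ka}]
\label{th:katona}
If $\cF\subset\binom{[n]}{k}$ is $t$-intersecting and $1\le j\le t<k$, then
\begin{equation}
\label{eq:katona}
|\partial^j\cF|\ \ge\ |\cF|\,\binom{2k-t}{k-j}\biggm/\binom{2k-t}{k}.
\end{equation}
\end{theorem}

Equality holds for $\binom{[2k-t]}{k}$, so it is natural to ask what happens for larger families.
Ahlswede, Aydinian and Khachatrian \cite{AAK} found the smallest shadow when $|\cF|$ is sufficiently large and the ground set is unrestricted.
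Liu and Mubayi \cite{LM} treated large families on a fixed ground set.
The main theorem of \cite{FK} says that \eqref{eq:katona} improves soon after $|\cF|$ passes $\binom{2k-t}{k}$.

\begin{theorem}[Frankl--Katona {\cite[Theorem 1.4]{FK}}]
\label{th:FK}
Let $1\le j<t<k$.
Every $t\text{-intersecting}$ family $\cF\subset\binom{[n]}{k}$ with at least $\bigl(1+\frac{t-j}{k+t+1-j}\bigr)\binom{2k-t}{k}$ members satisfies
\begin{equation}
\label{eq:main}
|\partial^j\cF|\ \ge\ |\cF|\,\binom{2k-t-2}{k-1-j}\biggm/\binom{2k-t-2}{k-1}.
\end{equation}
\end{theorem}

The purpose of this note is to give a simple proof of the following statement.
It contains Theorem~\ref{th:FK}, because $k+t+1-j\le k+t<2k$.

\begin{theorem}
\label{th:main}
Let $1\le j<t<k$.
Then \eqref{eq:main} holds for every $t$-intersecting family $\cF\subset\binom{[n]}{k}$ with
\begin{equation}
\label{eq:size}
|\cF|\ \ge\ \left(1+\frac{t-j}{2k}\right)\binom{2k-t}{k}.
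\end{equation}
\end{theorem}

As noted in \cite{FK}, the coefficient in \eqref{eq:main} cannot be increased.

\begin{example}
Put $a=2k-t-2$ and let $\cF$ consist of the $k$-subsets of $[n]$ having at least $k-1$ elements in $[a]$.
This family is $t$-intersecting, and
\[
|\cF|=\binom ak+(n-a)\binom a{k-1},\qquad
|\partial^j\cF|\le\binom a{k-j}+(n-a)\binom a{k-1-j}.
\]
Thus \eqref{eq:main} is asymptotically tight as $n\to\infty$.
\end{example}

From \cite{FK} we borrow the plan of separating the members inside $[2k-t]$ from the others, and the observation that one suitable inner member restricts all the outer ones.
The new ingredients are a different case distinction and an injection (Claim~\ref{cl:inj}) which makes it work.
They double the gain from the outer members, so that crude estimates suffice.
The widths, heights, tails and restricted shadows of \cite{FK} are not needed, and neither is Theorem~\ref{th:katona}.

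\begin{rema}
The doubled gain matters for Theorem~\ref{th:FK} itself.
With $c=\frac{t-j}{k+t+1-j}$, the last step of the proof in the arXiv version of \cite{FK} uses that a proportion at least $c$ of the members are not contained in $[2k-t]$.
The hypothesis only provides the proportion $c/(1+c)$.
After this correction, the estimates there give \eqref{eq:main} with $\frac{(t-j)(k-t-1)}{(k-j)(k-t+j)}$ in place of $c$.
This is larger than $c$ when, for instance, $j=1$, $t=2$ and $k\ge8$.
Theorem~\ref{th:main} confirms the statement for all parameters.
\end{rema}

Section~\ref{sec:2} recalls shifting and two lemmas of Frankl, whose short proofs are included.
Theorem~\ref{th:main} is proved in Section~\ref{sec:3}.

\section{Preliminaries}
\label{sec:2}

A family is \emph{shifted} if, together with a member $F$, it contains $(F\setminus\{x\})\cup\{y\}$ whenever $x\in F$, $y\notin F$ and $1\le y<x$.
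The only result that we quote without proof is the following standard property of the Erd\H{o}s--Ko--Rado shifting operation.

\begin{proposition}[\cite{EKR}, \cite{Ka}; see also \cite{F87}]
\label{prop:shift}
For every $t$-intersecting $\cF\subset\binom{[n]}{k}$ and $1\le j<k$ there is a shifted $t$-intersecting $\cF'\subset\binom{[n]}{k}$ with $|\cF'|=|\cF|$ and $|\partial^j\cF'|\le|\partial^j\cF|$.
\end{proposition}

\begin{lemma}[Frankl \cite{F78}, \cite{F87}]
\label{lem:pair}
Let $A,B$ be members, possibly equal, of a shifted $t$-intersecting family $\cF\subset\binom{[n]}{k}$.
Then for some $i\le 2k-t$,
\begin{equation}
\label{eq:pair}
|A\cap[i]|+|B\cap[i]|\ \ge\ i+t.
\end{equation}
\end{lemma}

\begin{proof}
The bound $i\le 2k-t$ is a consequence of \eqref{eq:pair}.
To find $i$ we use induction on $|A\cap B|$.
Let $x$ be the $t$'th smallest element of $A\cap B$.
If $[x]\subset A\cup B$, take $i=x$.

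Otherwise choose $y\in[x]\setminus(A\cup B)$ and put $A'=(A\setminus\{x\})\cup\{y\}\in\cF$.
Since $|A'\cap B|<|A\cap B|$, some $i$ satisfies \eqref{eq:pair} for $A',B$.
Then $[i]$ contains at least $t$ elements of $A'\cap B$, which forces $i\ge x$.
Hence $|A'\cap[i]|=|A\cap[i]|$, and the same $i$ works for $A,B$.
\end{proof}

\begin{definition}
The \emph{walk} of a set $A\subset[n]$ is the sequence
\[
w_A(i)=2|A\cap[i]|-i,\qquad i=0,1,2,\dots.
\]
Its largest value is the \emph{peak} of $A$, denoted by $p(A)$.
\end{definition}

The walk goes up by one at the elements of $A$ and down by one elsewhere.
In particular, $p(A)\le|A|$.
Note that \eqref{eq:pair} can be written as $w_A(i)+w_B(i)\ge 2t$.

From now on $j\ge1$ is fixed.
For $j\le s\le a$ put
\begin{equation}
\label{eq:rho}
\rho(a,s)=\frac{\binom{2a-s}{a-j}}{\binom{2a-s}{a}}
=\frac{\binom aj}{\binom{a-s+j}{j}}
=\prod_{1\le i\le j}\left(1+\frac{s-j}{a-s+i}\right).
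\end{equation}
The product shows that $\rho(a,s)$ is non-increasing in $a$.

For $\cG\subset\binom{[n]}{a}$ let $\cG(\bar n)=\{G\in\cG: n\notin G\}$ and $\cG(n)=\{G\setminus\{n\}: n\in G\in\cG\}$.
Counting separately the members of $\partial^j\cG$ without and with $n$ gives
\begin{equation}
\label{eq:split}
|\partial^j\cG|\ \ge\ |\partial^j\cG(\bar n)|+|\partial^j\cG(n)|.
\end{equation}

The next lemma is Frankl's extension of Theorem~\ref{th:katona}.
Its hypothesis is called the pseudo $s$-intersecting property in \cite{FK}.

\begin{lemma}[Frankl \cite{F91}]
\label{lem:peak}
Let $j\le s\le a$.
If every member of $\cG\subset\binom{[n]}{a}$ has peak at least $s$, then $|\partial^j\cG|\ge\rho(a,s)|\cG|$.
\end{lemma}

\begin{proof}
We use induction on $n$, for all $a$ simultaneously.
If $n\le 2a-s$, apply \eqref{eq:sperner} on the ground set $[2a-s]$.

Let $n>2a-s$.
For $G\in\cG$ and $i\ge n$ we have $w_G(i)=2a-i<s$, so the peak of $G$ is attained before $n$.
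Thus all members of $\cG(\bar n)$ and $\cG(n)$ have peak at least $s$.
By induction $|\partial^j\cG(\bar n)|\ge\rho(a,s)|\cG(\bar n)|$.
If $\cG(n)\ne\emptyset$, then $a-1\ge s$ and
\[
|\partial^j\cG(n)|\ge\rho(a-1,s)|\cG(n)|\ge\rho(a,s)|\cG(n)|.
\]
Now \eqref{eq:split} completes the proof.
\end{proof}

\section{The proof of Theorem \ref{th:main}}
\label{sec:3}

By Proposition~\ref{prop:shift} we may take $\cF$ to be shifted.
Put
\[
m=k-t,\qquad r=2k-t,\qquad \rho=\rho(k-1,t).
\]
We have to show that $|\partial^j\cF|\ge\rho|\cF|$.

Let $\Fin=\cF\cap\binom{[r]}{k}$ and $\Fout=\cF\setminus\Fin$.
By \eqref{eq:size}, $\Fout$ is non-empty and
\begin{equation}
\label{eq:out}
|\Fout|\ \ge\ \frac{t-j}{2k}\binom rk\ \ge\ \frac{t-j}{2k}\,|\Fin|.
\end{equation}
For $r<x\le n$ let $\cF_x=\{B\setminus\{x\}: B\in\cF,\ \max B=x\}$.
Then $\sum_x|\cF_x|=|\Fout|$, and applying \eqref{eq:split} to the elements $n,n-1,\dots,r+1$ in turn yields
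\begin{equation}
\label{eq:inout}
|\partial^j\cF|\ \ge\ |\partial^j\Fin|+\sum_{r<x\le n}|\partial^j\cF_x|.
\end{equation}
Observe that deleting $x>r$ from a set does not change its walk at any $i\le r$.

We sort $\Fin$ according to the elements $r$ and $r-1$:
\begin{align*}
\cP&=\{A: A\in\Fin,\ r\notin A\},\\
\cQ&=\{A\setminus\{r\}: A\in\Fin,\ r\in A,\ r-1\notin A\},\\
\cR&=\{A\setminus\{r-1,r\}: A\in\Fin,\ \{r-1,r\}\subset A\}.
\end{align*}
There are two cases, depending on the peaks in $\cR$.

\medskip
\noindent\textbf{Case 1.} \emph{Every $R\in\cR$ has $p(R)\ge t-1$.}

\smallskip
We show that each term on the right of \eqref{eq:inout} is at least $\rho$ times the size of its family.
Lemma~\ref{lem:pair} with $A=B$ shows that the walk of every member of $\cF$ reaches $t$ at some $i\le r$.
So all peaks in $\cF_x$ are at least $t$, and $|\partial^j\cF_x|\ge\rho|\cF_x|$ by Lemma~\ref{lem:peak}.

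For $\Fin$ we need the following claim.
Its proof uses the classical matching between consecutive levels of the Boolean lattice (cf.\ \cite{GK}).

\begin{claim}
\label{cl:inj}
$|\cP|\ge|\cR|$.
\end{claim}

\begin{proof}
Given $R\in\cR$, let $y$ be the largest integer with $w_R(y-1)=p(R)$.
Then $y\notin R$.
Also $y\le r-2$, because $w_R(i)\le t-2<p(R)$ for $i\ge r-2$.
Replacing $r$ by $y$ in $R\cup\{r-1,r\}\in\cF$, we get $R\cup\{y,r-1\}\in\cP$.

The walk of $R\cup\{y\}$ is at most $p(R)$ before $y$, equals $p(R)+1$ at $y$, and is at most $p(R)+1$ afterwards.
So $y$ is the first place where this walk attains its maximum.
Hence $R\cup\{y\}$ determines $R$, and the map $R\mapsto R\cup\{y,r-1\}$ is injective.
\end{proof}

For $P\in\cP$ and $Q\in\cQ$ we have $w_P(r-1)=t+1$ and $w_Q(r-2)=t$.
Thus Lemma~\ref{lem:peak} applies to $\cP$, $\cQ$, $\cR$ with $(a,s)=(k,t+1)$, $(k-1,t)$, $(k-2,t-1)$, respectively; recall that $j\le t-1$.
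All three pairs have $a-s=m-1$.
Using \eqref{eq:split} twice, then Pascal's rule and Claim~\ref{cl:inj}, we obtain
\begin{align*}
\binom{m-1+j}{j}|\partial^j\Fin|
&\ge\binom kj|\cP|+\binom{k-1}{j}|\cQ|+\binom{k-2}{j}|\cR|\\
&=\binom{k-1}{j}|\Fin|+\binom{k-1}{j-1}|\cP|-\binom{k-2}{j-1}|\cR|\\
&\ge\binom{k-1}{j}|\Fin|.
\end{align*}
That is, $|\partial^j\Fin|\ge\rho|\Fin|$, and \eqref{eq:inout} gives $|\partial^j\cF|\ge\rho|\cF|$.

\medskip
\noindent\textbf{Case 2.} \emph{Some $R\in\cR$ has $p(R)\le t-2$.}

\smallskip
Put $A=R\cup\{r-1,r\}\in\cF$.
Take any $B\in\Fout$ and choose $i\le r$ satisfying \eqref{eq:pair}.
For $i\in\{r-1,r\}$ we would have $|A\cap[i]|=i+t-k$ and $|B\cap[i]|\le k-1$, contrary to \eqref{eq:pair}.
Therefore $i\le r-2$ and
\[
w_B(i)\ \ge\ 2t-w_A(i)\ =\ 2t-w_R(i)\ \ge\ t+2.
\]
So all peaks in every $\cF_x$ are at least $t+2$.
Since $\Fout\neq\emptyset$, this implies $k-1\ge t+2$, that is, $m\ge3$.

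Apply Lemma~\ref{lem:peak} to each $\cF_x$ with $s=t+2$, and to $\Fin$ with $s=t$ (here $w_F(r)=t$ for all $F\in\Fin$).
By \eqref{eq:rho} the two coefficients satisfy
\begin{align*}
\frac{\rho(k-1,t+2)}{\rho}&=\left(1+\frac j{m-1}\right)\left(1+\frac j{m-2}\right)\ \ge\ 1+\frac{2j}{m},\\
\frac{\rho(k,t)}{\rho}&=\frac{km}{(k-j)(m+j)}=\frac{km}{km+j(t-j)}\ \ge\ 1-\frac{j(t-j)}{km}.
\end{align*}
Substituting into \eqref{eq:inout} and using \eqref{eq:out}, we conclude that
\[
\frac{|\partial^j\cF|}{\rho}\ \ge\ |\cF|+\frac{2j}{m}\left(|\Fout|-\frac{t-j}{2k}\,|\Fin|\right)\ \ge\ |\cF|.
\]
This proves Theorem~\ref{th:main}, and with it Theorem~\ref{th:FK}. \hfill$\square$

\medskip
The assumption \eqref{eq:size} was needed only in Case 2, and we do not claim that it is sharp.
For a construction in the opposite direction see \cite[Example 1.5]{FK}.

\begin{problem}
Given $j<t<k$, how large can a $t$-intersecting family of $k$-sets be if it violates \eqref{eq:main}?
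\end{problem}

\begin{thebibliography}{AAK}

\bibitem[AAK]{AAK} R. Ahlswede, H. Aydinian and L. H. Khachatrian, On shadows of intersecting families, \emph{Combinatorica} 24 (2004), 555--566.

\bibitem[EKR]{EKR} P. Erd\H{o}s, C. Ko and R. Rado, Intersection theorems for systems of finite sets, \emph{Quart. J. Math. Oxford} 12 (1961), 313--320.

\bibitem[F78]{F78} P. Frankl, The Erd\H{o}s--Ko--Rado theorem is true for $n=ckt$, in: \emph{Combinatorics (Keszthely, 1976)}, Colloq. Math. Soc. J\'anos Bolyai 18, North-Holland, 1978, 365--375.

\bibitem[F87]{F87} P. Frankl, The shifting technique in extremal set theory, in: \emph{Surveys in Combinatorics 1987}, London Math. Soc. Lecture Note Ser. 123, 81--110.

\bibitem[F91]{F91} P. Frankl, Shadows and shifting, \emph{Graphs Combin.} 7 (1991), 23--29.

\bibitem[FK]{FK} P. Frankl and G. O. H. Katona, On strengthenings of the intersecting shadow theorem, arXiv:2101.03015 (2021).

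\bibitem[GK]{GK} C. Greene and D. J. Kleitman, Strong versions of Sperner's theorem, \emph{J. Combin. Theory Ser. A} 20 (1976), 80--88.

\bibitem[Ka]{Ka} G. O. H. Katona, Intersection theorems for systems of finite sets, \emph{Acta Math. Acad. Sci. Hungar.} 15 (1964), 329--337.

\bibitem[LM]{LM} X. Liu and D. Mubayi, Tight bounds for Katona's shadow intersection theorem, arXiv:2005.06999 (2020).

\bibitem[S]{S} E. Sperner, Ein Satz \"uber Untermengen einer endlichen Menge, \emph{Math. Z.} 27 (1928), 544--548.

\end{thebibliography}

\end{document}
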